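\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,enumitem}
\setenumerate[1]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\boX}{\mathcal{X}}
\newcommand{\NE}{\mathcal{NE}(\mathbb{R})}
\newcommand{\Emin}{E_{\textup{min}}}
\newcommand{\bu}{\mathbf{u}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Normalized dark--bright solitons to one dimensional Gross--Pitaevskii systems: a short existence proof and a bound on the mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of L\'opez--Mart\'inez asserts that a one dimensional defocusing Gross--Pitaevskii system has dark--bright solitons that minimize the energy at prescribed momentum and mass. We show that the theorem is false as stated: in the strictly miscible regime there is no minimizer when the mass is large. We prove a corrected version by the direct method, without concentration--compactness. It gives a minimizer, with all the asserted properties, under one explicit inequality on the mass. This inequality always holds in the borderline and immiscible regimes, and the smallness assumptions on the energy in the original statement are not needed.
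\end{abstract}

\noindent{\em Keywords:} Gross--Pitaevskii system, dark--bright solitons, constrained minimization, relaxation, symmetric decreasing rearrangements, maximal mass.

\section{Introduction}

This paper is concerned with traveling waves of the system
\begin{equation}\label{GPS}
\begin{cases}
i\partial_t\Psi=\partial_{xx}\Psi+(1-|\Psi|^2-\alpha|\Phi|^2)\Psi, &(x,t)\in\R^2,\\
i\partial_t\Phi=\partial_{xx}\Phi-(\alpha|\Psi|^2+\beta|\Phi|^2)\Phi, &(x,t)\in\R^2,
\end{cases}
\end{equation}
with $\alpha>0$ and $\beta\geq0$. It models two mutually repelling Bose--Einstein condensates, which are called miscible if $\alpha^2\leq\beta$ and immiscible otherwise. In a \emph{dark--bright soliton}, a moving dip in the first condensate carries a localized bump of the second. Setting $\Psi=u(x-ct)$ and $\Phi=e^{i((\lambda+c^2/4)t-cx/2)}v(x-ct)$, with $v$ real, one obtains
\begin{equation}\label{TWS}
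\begin{cases}
icu'+u''+(1-|u|^2-\alpha v^2)u=0, &x\in\R,\\
-v''=(\lambda-\alpha|u|^2-\beta v^2)v, &x\in\R,
\end{cases}
\end{equation}
together with $|u|\to1$ and $v\to0$ at infinity.

The solutions with $v=0$ are the classical dark solitons, see \cite{BGS}. Their stability within the coupled system is studied in \cite{KMM}. Solutions with $v\neq0$ are explicit for $\alpha=\beta=1$ \cite{BA}, and the case $\beta=0$ is treated in \cite{Maris,Alhelou}. The closest work to ours is that of L\'opez--Mart\'inez \cite{LM}, who considers the miscible regime and minimizes the energy with the momentum of $u$ and the mass of $v$ prescribed. His argument combines concentration--compactness with a strict subadditivity inequality, derived from a refined P\'olya--Szeg\H{o} inequality of Garrisi \cite{Garrisi}. We know of no other proof of his main theorem, and of no correction to it.

Our purpose was to simplify that proof. \emph{We do not prove the theorem at its stated strength, because it is false at that strength.} If $\alpha^2<\beta$, a minimizing dark soliton can carry only a bounded amount of the bright component, and the hypotheses of \cite{LM} allow this bound to be exceeded. We give an explicit counterexample and a short proof of a corrected theorem. The latter contains the original one in full when $\alpha^2=\beta$. When $\alpha^2<\beta$, it contains it up to an explicit value of the mass. It also covers the immiscible regime, which was left open in \cite{LM}.

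The proof rests on one relaxation. We eliminate the phase of $u$ by maximizing over the speeds $c\in[0,\sqrt2]$ only, and we turn the mass constraint into an inequality. The resulting functional is weakly lower semicontinuous on symmetric decreasing profiles, so it has a minimizer. The Euler--Lagrange equations then show that no momentum has been lost, and they give the condition under which no mass has been lost. Subadditivity, refined rearrangement inequalities, approximation by compactly supported functions and continuity of the minimal energy are never used.

Several ingredients are borrowed. The setting, and the idea of rearranging $1-|u|$ and $v$ together, come from \cite{LM}. The equation for $|u|$ and the use of a first integral to bound the speed follow \cite{Maris,LM}, and a functional of the modulus alone, at fixed speed, appears in \cite{dLLM}. Compactness through rearrangement goes back to \cite{Lieb}. Relaxing a mass constraint and then examining a vanishing multiplier is classical in Thomas--Fermi theories \cite{LS,BBL}, and a related argument for systems is in \cite{Ikoma}. The competitor in Lemma~\ref{lem:core} is suggested by the phase jump of the black soliton described in \cite{BGS}. Our bound on the mass is an analogue of the ionization bound for the one dimensional functional of \cite{LSY}.

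Section~\ref{sec:statements} contains the statements, and Section~\ref{sec:rearr} recalls the facts on rearrangements that we use. The relaxed functional is introduced in Section~\ref{sec:relaxed} and minimized in Section~\ref{sec:compact}. Section~\ref{sec:proof} proves the existence theorem, and Section~\ref{sec:non} the nonexistence theorem.

\medskip
\noindent{\bf Notation:} Function spaces are real unless stated otherwise, $\|\cdot\|_r$ is the norm of $L^r(\R)$, and $\int$ means $\int_\R\,\mathrm{d}x$. Given a modulus $\rho$, we always write $\eta=1-\rho^2$.

\section{Functional setting and main results}\label{sec:statements}

We keep the framework of \cite{LM}. Let $\NE$ be the set of nowhere vanishing $u\in H^1_{\rm loc}(\R;\C)$ such that $u'$ and $1-|u|^2$ are square integrable. Such a function can be written $u=\rho e^{i\theta}$, with $1-\rho\in H^1(\R)$, $\inf\rho>0$ and $\theta'\in L^2(\R)$. The energy is
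\[
E(u,v)=\int\Big(\frac12|u'|^2+\frac12(v')^2+\frac14\eta^2+\frac\beta4v^4-\frac\alpha2\eta v^2\Big),\qquad \eta=1-|u|^2,
\]
and we use the same formula when $u$ has zeros. The usual and the modified momentum are
\[
Q(u)=\frac12\int\eta\,\theta',\qquad p(u)=\frac12\int G(|1-\rho|)\,\theta',\qquad\text{where } G(s)=s(2-s).
\]
They agree when $\rho\leq1$. Finally, let
\begin{gather*}
\boX_{q,m}=\{(u,v)\in\NE\times H^1(\R):\ |u|<2,\ p(u)=q,\ \|v\|_2^2=m\},\\
\Emin(q,m)=\inf\{E(u,v):\ (u,v)\in\boX_{q,m}\}.
\end{gather*}

We need the following classical result on the scalar equation.

\begin{theorem}[{\cite[Section 2]{BGS}}]\label{thm:scalar}
Let $q\in(0,\pi/2)$, and write $q=\phi-\sin\phi\cos\phi$ with $\phi\in(0,\pi/2)$. The minimum of $E(u,0)$ over $\{u\in\NE:\ Q(u)=q\}$ is attained at a dark soliton $\bu_q$, and it equals
\[
e_q:=\frac{\sqrt8}{3}\sin^3\phi<\sqrt2\,q.
\]
\end{theorem}

Since $Q$ is invariant under dilations, minimizing $E(u(t\,\cdot),0)$ over $t>0$ gives
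\begin{equation}\label{eq:ab}
\|u'\|_2^2\,\|\eta\|_2^2\geq2e_q^2\qquad\text{whenever }Q(u)=q.
\end{equation}

The main result of \cite{LM} (Theorem 2.4 there) concerns $\alpha^2\leq\beta$, $q\in(0,\pi/2)$ and $m>0$, under either of the assumptions
\begin{align}
&\alpha^2<\beta,\qquad \Emin(q,m)<\Big(1-\frac{\alpha^2}{\beta}\Big)\frac{\sqrt8}{3},\tag{H1}\label{H1}\\
&\Emin(q,m)+\frac{\alpha m}{2}<\frac{\sqrt8}{3}.\tag{H2}\label{H2}
\end{align}
It asserts that $\Emin(q,m)$ is attained by a pair with the properties listed in the next theorem, except that its upper bound on $\lambda$ is the weaker $\lambda<2\alpha+\sqrt{32}\,q/m$. Our corrected version is the following.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, $\beta\geq0$, $q\in(0,\pi/2)$ and $m>0$. There exist $m_0\in(0,m]$ and $(u,v)\in\boX_{q,m_0}$ such that
\[
E(u,v)=\Emin(q,m_0)=\Emin(q,m).
\]
This pair satisfies $0<|u|<1$ and $v>0$ in $\R$, the functions $1-|u|$ and $v$ are even and radially nonincreasing, and $(u,v)$ solves \eqref{TWS} with
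\[
0<c<\sqrt2,\qquad \frac{c^2}{2}\alpha<\lambda\leq\alpha.
\]
One can take $m_0=m$ in each of the following cases:
\begin{enumerate}
\item\label{it:explicit} $\beta(\beta-\alpha^2)m^2\leq8\alpha^2e_q^2$, which holds for all $m$ if $\beta\leq\alpha^2$;
\item\label{it:strict} $\Emin(q,m)<\Emin(q,m')$ for every $m'\in(0,m)$;
\item\label{it:attained} $\Emin(q,m)$ is attained in $\boX_{q,m}$.
\end{enumerate}
\end{theorem}

By \ref{it:attained}, the whole conclusion of \cite[Theorem 2.4]{LM} holds exactly when the infimum is attained. The next result shows that this can fail.

\begin{theorem}\label{thm:non}
Let $\alpha>0$ and $q\in(0,\pi/2)$.
\begin{enumerate}
\item\label{it:largem} For fixed $\beta>\alpha^2$, $\Emin(q,m)$ is not attained if $m$ is large enough.
\item\label{it:largebeta} For fixed $m>0$, $\Emin(q,m)$ is not attained if $\beta$ is large enough.
\item\label{it:example} For $\alpha=1$, $\beta=100$, $q=\frac\pi3-\frac{\sqrt3}{4}$ and $m=\frac12$, both \eqref{H1} and \eqref{H2} hold, but $\Emin(q,m)$ is not attained.
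\end{enumerate}
\end{theorem}

Thus minimizers exist for every mass if and only if $\beta\leq\alpha^2$. For $\beta>\alpha^2$ we do not determine the exact set of masses for which they exist, nor do we exclude solutions that are not minimizers.

The gap in \cite{LM} is in the last paragraph of the proof of Theorem 2.3(v). There, the strict inequality $\Emin(q_1,m_1+m_2)<\Emin(q_1,m_1)$ is deduced from a positive lower bound on $\|v_n\|_4$ along a minimizing sequence for $\Emin(0,m_2)$. The lemma invoked (Lemma 4.5) requires a positive momentum, and at zero momentum the sequence can spread out, with $\|v_n\|_4\to0$. By case \ref{it:strict} of Theorem~\ref{thm:main}, the strict inequality itself fails in general.

\section{Preliminaries on rearrangements}\label{sec:rearr}

We write $f^\star$ for the symmetric decreasing rearrangement of $|f|$, and use only the following standard facts \cite[Chapter 3 and Lemma 7.17]{LL}. The functions $f^\star$ and $|f|$ are equimeasurable. If $h$ is continuous and increasing on an interval containing $0$ and the range of $|f|$, with $h(0)=0$, then $(h(|f|))^\star=h(f^\star)$. Moreover,
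\[
\int|fg|\leq\int f^\star g^\star\quad(f,g\in L^2(\R)),\qquad\|(f^\star)'\|_2\leq\|f'\|_2\quad(f\in H^1(\R)).
\]
These are the Hardy--Littlewood and P\'olya--Szeg\H{o} inequalities.

\section{Properties of the relaxed functional}\label{sec:relaxed}

Fix $\alpha,\beta,q,m$ as in Theorem~\ref{thm:main}, and let
\[
\boA_m=\{(\rho,v):\ \rho\geq0,\ 1-\rho\in H^1(\R),\ v\in H^1(\R),\ \|v\|_2^2\leq m\}.
\]
On this set we define
\[
J(\rho,v)=E(\rho,v)+F(A(\rho)),\qquad A(\rho)=\int\frac{\eta^2}{\rho^2},\qquad F(A)=\max_{0\leq c\leq\sqrt2}\Big(cq-\frac{c^2}{8}A\Big),
\]
with $F(\infty)=0$. The maximum is reached at $c=\min\{\sqrt2,4q/A\}$. Hence $F$ is nonnegative and $C^1$ on $[0,\infty)$, with
\begin{equation}\label{eq:F}
F'(A)=-\frac{c^2}{8}\in\Big[-\frac14,0\Big).
\end{equation}
If $\rho(x_0)=0$, then $\rho(x)^2\leq\|\rho'\|_2^2|x-x_0|$, so that $A(\rho)=\infty$ and $J(\rho,v)=E(\rho,v)$.

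The first lemma says that $J$ lies below the energy.

\begin{lemma}\label{lem:below}
Let $v\in H^1(\R)$ with $\|v\|_2^2\leq m$, and let $u=\rho e^{i\theta}\in\NE$.
\begin{enumerate}
\item If $Q(u)\geq q$, then $J(\rho,v)\leq E(u,v)$.
\item If $\rho<2$ and $p(u)=q$, then $J(r,v)\leq E(u,v)$, where $r=1-|1-\rho|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate $\frac12\rho^2(\theta')^2\geq\frac c2\eta\theta'-\frac{c^2}{8}\eta^2/\rho^2$ and maximize over $c\in[0,\sqrt2]$. For (ii), observe that $0<r\leq\rho$, that $|r'|=|\rho'|$ a.e., and that $1-r^2=G(|1-\rho|)$ lies between $\eta$ and $|\eta|$. Thus $Q(re^{i\theta})=q$ and $E(re^{i\theta},v)\leq E(u,v)$, and (i) applies.
\end{proof}

We call $(\rho,v)\in\boA_m$ \emph{symmetric} if $1-\rho$ and $v$ are nonnegative, even and radially nonincreasing.

\begin{lemma}\label{lem:sym}
For every pair in $\boA_m$ there is a symmetric pair with the same mass and no larger value of $J$.
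\end{lemma}

\begin{proof}
Replacing $\rho$ by $\min\{\rho,1\}$ lowers $E(\rho,v)$ by at least $\frac14\int_{\{\rho>1\}}\eta^2$. By \eqref{eq:F}, it raises $F(A(\rho))$ by at most that amount. So we may assume $\rho\leq1$. Now replace $1-\rho$ and $v$ by their rearrangements. Since $\eta=G(1-\rho)$ and $G$ is increasing on $[0,1]$, this replaces $\eta$ by $\eta^\star$. The quantities $A(\rho)$, $\|\eta\|_2$, $\|v\|_2$ and $\|v\|_4$ are unchanged, $\int\eta v^2$ does not decrease, and $\|\rho'\|_2$ and $\|v'\|_2$ do not increase.
\end{proof}

\section{Existence of a relaxed minimizer}\label{sec:compact}

\begin{proposition}\label{prop:min}
The functional $J$ attains its minimum over $\boA_m$ at a symmetric pair.
\end{proposition}

\begin{proof}
Take a minimizing sequence $(\rho_n,v_n)$ of symmetric pairs. Since $F\geq0$ and $\eta\leq1$,
\[
J(\rho,v)\geq\tfrac12\|\rho'\|_2^2+\tfrac12\|v'\|_2^2+\tfrac14\|\eta\|_2^2-\tfrac12\alpha m\qquad\text{on }\boA_m.
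\]
As $|1-\rho|\leq|\eta|$, the sequences $1-\rho_n$ and $v_n$ are bounded in $H^1(\R)$. Along a subsequence they converge, weakly and locally uniformly, to $1-\rho$ and $v$, where $(\rho,v)\in\boA_m$ is symmetric. By monotonicity and the $L^2$ bounds, $\eta_n(x)+v_n(x)\leq C|x|^{-1/2}$. Hence $\eta_n\to\eta$ and $v_n\to v$ uniformly on $\R$, and therefore in $L^3(\R)$ and $L^4(\R)$. In particular, $\int\eta_nv_n^2\to\int\eta v^2$.

If $\rho(0)=0$, then $J(\rho,v)=E(\rho,v)\leq\liminf E(\rho_n,v_n)\leq\liminf J(\rho_n,v_n)$.

If $\rho(0)>0$, then $B_n:=\int\eta_n^3/\rho_n^2$ converges to $B:=\int\eta^3/\rho^2$, and $A(\rho_n)=\|\eta_n\|_2^2+B_n$. By \eqref{eq:F}, $F$ is Lipschitz and $b\mapsto b/4+F(b+B)$ is nondecreasing. Since $\|\eta\|_2\leq\liminf\|\eta_n\|_2$, we get
\[
\tfrac14\|\eta\|_2^2+F(A(\rho))\leq\liminf_{n\to\infty}\big(\tfrac14\|\eta_n\|_2^2+F(A(\rho_n))\big).
\]
The other terms of $J$ converge or are weakly lower semicontinuous, so again $J(\rho,v)\leq\liminf J(\rho_n,v_n)$.
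\end{proof}

The next lemma takes the place of assumptions \eqref{H1} and \eqref{H2}.

\begin{lemma}\label{lem:core}
Every symmetric minimizer of $J$ satisfies $J(\rho,v)\leq e_q$ and $0<\rho(0)<1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:below}, $J(\rho,v)\leq J(|\bu_q|,0)\leq e_q<\sqrt2q$. Since $J(1,v)\geq F(0)=\sqrt2q$, we have $\rho\not\equiv1$, that is, $\rho(0)<1$.

Suppose that $\rho(0)=0$. For $\zeta\in C_c^\infty(0,\infty)$, the function $|\rho+t\zeta|$ also vanishes at $0$, so $J(|\rho+t\zeta|,v)=E(\rho+t\zeta,v)$. Minimality gives $\rho''=(\alpha v^2-\eta)\rho$ on $(0,\infty)$. Hence $\rho\in C^2([0,\infty))$, and $k:=\rho'(0^+)>0$ by uniqueness for this linear equation.

We now cut the corner at the origin. Fix $\varphi\in(q,\pi/2)$ and, for small $\ell>0$, set
\[
u(x)=\rho(x)e^{\pm i\varphi}\quad\text{if }\pm x\geq\ell,\qquad u(x)=\rho(\ell)\Big(\cos\varphi+i\,\frac x\ell\sin\varphi\Big)\quad\text{if }|x|\leq\ell.
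\]
Then $u\in\NE$. Its phase increases by $2\varphi$ on $[-\ell,\ell]$, where $|u|\leq\rho(\ell)$, and is constant on either side. Thus $Q(u)\geq(1-\rho(\ell)^2)\varphi\geq q$ for small $\ell$. Both $|u|^2$ and $\rho^2$ are $O(\ell^2)$ on $[-\ell,\ell]$, so
\[
E(u,v)-E(\rho,v)=\frac{\rho(\ell)^2\sin^2\varphi}{\ell}-\int_0^\ell(\rho')^2+O(\ell^3)=-k^2\ell\cos^2\varphi+o(\ell).
\]
For small $\ell$, Lemma~\ref{lem:below} yields $J(|u|,v)\leq E(u,v)<E(\rho,v)=J(\rho,v)$, a contradiction.
\end{proof}

\section{Proof of the existence theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\rho,v)$ be any symmetric minimizer of $J$ over $\boA_m$. Put $m_0=\|v\|_2^2$ and $c=\min\{\sqrt2,4q/A(\rho)\}$. By Lemma~\ref{lem:core}, $\inf\rho>0$, so $c>0$ and $J$ is differentiable at $(\rho,v)$ along $H^1(\R)\times H^1(\R)$. By \eqref{eq:F}, the Euler--Lagrange equations are
\begin{align}
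\rho''&=\frac{c^2(1-\rho^4)}{4\rho^3}-(\eta-\alpha v^2)\rho,\label{eq:rho}\\
v''&=(\mu+\beta v^2-\alpha\eta)v.\label{eq:v}
\end{align}
Here $\mu\geq0$ is the multiplier of the inequality $\|v\|_2^2\leq m$, and $\mu=0$ if $m_0<m$. The right--hand sides are continuous and in $L^2(\R)$. Thus $\rho$ and $v$ are $C^2$, and $\rho',v'\to0$ at infinity.

\medskip
\emph{Step 1: no momentum is lost.} By \eqref{eq:rho}, the function
\[
H=(\rho')^2+\Big(\frac{c^2}{2\rho^2}-1\Big)\frac{\eta^2}{2}
\]
satisfies $H'=2\alpha v^2\rho\rho'\geq0$ on $[0,\infty)$. It tends to $0$ at infinity, so $H(0)\leq0$. Since $\eta(0)>0$, this gives
\begin{equation}\label{eq:speed}
c^2\leq2\rho(0)^2<2.
\end{equation}
Therefore $c=4q/A(\rho)$. Define $u=\rho e^{i\theta}$ with $\theta'=c\eta/(2\rho^2)$. Then
\begin{equation}\label{eq:phase}
p(u)=Q(u)=\frac c4A(\rho)=q,\qquad\frac12\int\rho^2(\theta')^2=\frac{cq}{2}=F(A(\rho)).
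\end{equation}
So $(u,v)\in\boX_{q,m_0}$ and $E(u,v)=J(\rho,v)$. The imaginary part of the first equation in \eqref{TWS}, after division by $e^{i\theta}$, reads $(\rho^2\theta'+c\rho^2/2)'=0$, which holds by the choice of $\theta$. Its real part is \eqref{eq:rho}. Hence $(u,v)$ solves \eqref{TWS} with $\lambda=\alpha-\mu\leq\alpha$.

\medskip
\emph{Step 2: adding mass.} Suppose that $m_0<m$. For $\varepsilon,R>0$, let $w=\varepsilon e^{-|x|/R}$ and $\tilde v=\sqrt{v^2+w^2}$. Then $\|\tilde v\|_2^2=m_0+\varepsilon^2R$ and $(\tilde v')^2\leq(v')^2+(w')^2$, so
\begin{equation}\label{eq:add}
E(u,\tilde v)-E(u,v)\leq\frac{\varepsilon^2}{2}\Big(\frac1R+\beta m_0-\alpha\int\eta\,e^{-2|x|/R}+\frac{\beta\varepsilon^2R}{4}\Big).
\end{equation}
Taking $\varepsilon^2R=m-m_0$ and $R\to\infty$, we obtain $\Emin(q,m)\leq E(u,v)$. This inequality is trivial if $m_0=m$. By Lemma~\ref{lem:below}(ii), both $\Emin(q,m)$ and $\Emin(q,m_0)$ are at least $\min_{\boA_m}J$. In all cases, then,
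\begin{equation}\label{eq:equal}
\min_{\boA_m}J=E(u,v)=\Emin(q,m_0)=\Emin(q,m).
\end{equation}
On the other hand, the left--hand side of \eqref{eq:add} equals $J(\rho,\tilde v)-J(\rho,v)$, which is nonnegative when $\varepsilon^2R\leq m-m_0$. Dividing by $\varepsilon^2$, and letting first $\varepsilon\to0$ and then $R\to\infty$, we find that
\begin{equation}\label{eq:slack}
m_0<m\quad\Longrightarrow\quad\beta m_0\geq\alpha\int\eta>0.
\end{equation}

\medskip
\emph{Step 3: qualitative properties.} By \eqref{eq:slack}, $m_0>0$. A nonnegative nontrivial solution of \eqref{eq:v} has no zeros, by uniqueness for the Cauchy problem, so $v>0$. If $\rho$ took its maximal possible value $1$ at some point, \eqref{eq:rho} would give $\rho''=\alpha v^2>0$ there. Hence $\rho<1$. Testing the second equation of \eqref{TWS} with $v$ and using \eqref{eq:speed}, we get
\[
\lambda m_0=\int\big((v')^2+\beta v^4+\alpha\rho^2v^2\big)>\alpha\rho(0)^2m_0\geq\frac{c^2}{2}\alpha m_0.
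\]

\medskip
\emph{Step 4: when no mass is lost.} In case \ref{it:strict}, \eqref{eq:equal} forces $m_0=m$. In case \ref{it:attained}, Lemmas~\ref{lem:below}(ii) and \ref{lem:sym} and identity \eqref{eq:equal} turn a minimizer in $\boX_{q,m}$ into a symmetric minimizer of $J$ of mass $m$. Steps 1--3 apply to that pair.

For case \ref{it:explicit}, write $a=\|u'\|_2^2$, $b=\|\eta\|_2^2$ and $\sigma=1-c^2/2\in(0,1)$. Multiplying \eqref{eq:rho} by $\rho$ gives
\begin{equation}\label{eq:eta}
\tfrac12\eta''=\sigma\eta-|u'|^2-\eta^2-\alpha\rho^2v^2.
\end{equation}
Since $\eta\geq0$ and $\eta'\to0$ at infinity, it follows that $\eta\in L^1(\R)$ and
\begin{equation}\label{eq:int}
\sigma\int\eta=a+b+\alpha\int\rho^2v^2.
\end{equation}
Suppose that $m_0<m$, so that $\mu=0$, and $\beta>0$ by \eqref{eq:slack}. Testing \eqref{eq:v} with $v$ gives $\beta\|v^2\|_2^2\leq\alpha\int\eta v^2\leq\alpha\|\eta\|_2\|v^2\|_2$, whence $\int\eta v^2\leq\alpha b/\beta$. Thus $s:=m_0-\alpha b/\beta$ satisfies $s\leq\int\rho^2v^2$. By \eqref{eq:slack} and \eqref{eq:int},
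\[
\beta s\geq\alpha a+\alpha^2\int\rho^2v^2.
\]
So $s>0$ and $(\beta-\alpha^2)s\geq\alpha a>0$. In particular $\beta>\alpha^2$, and by \eqref{eq:ab},
\[
m>m_0\geq\frac{\alpha a}{\beta-\alpha^2}+\frac{\alpha b}{\beta}\geq\frac{2\alpha\sqrt{ab}}{\sqrt{\beta(\beta-\alpha^2)}}\geq\frac{\sqrt8\,\alpha e_q}{\sqrt{\beta(\beta-\alpha^2)}}.
\]
This contradicts \ref{it:explicit}.
\end{proof}

\section{Proof of the nonexistence theorem}\label{sec:non}

In this section $\beta>\alpha^2$, $\kappa=1-\alpha^2/\beta$ and $e_\infty=\inf_{m>0}\Emin(q,m)$. By \eqref{eq:equal}, $\Emin(q,m)$ is nonincreasing in $m$. The potential part of the energy density is
\[
W=\frac\kappa4\eta^2+\frac\beta4\Big(v^2-\frac\alpha\beta\eta\Big)^2,
\]
so the pair built in Section~\ref{sec:proof} satisfies $a/2+\kappa b/4\leq\Emin(q,m)\leq e_q$. Together with \eqref{eq:ab}, this gives
\begin{equation}\label{eq:apriori}
a+b\leq\frac{4e_q}{\kappa},\qquad\sqrt\kappa\,e_q\leq e_\infty\leq\Emin(q,m)\leq e_q.
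\end{equation}

The following lemma bounds the mass in terms of the speed, and the speed in terms of the energy.

\begin{lemma}\label{lem:bounds}
Assume that $\Emin(q,m)$ is attained, and let $(u,v)$ and $c$ be as in Section~\ref{sec:proof}, with $m_0=m$. Then
\begin{gather}
(2\kappa-c^2)\beta m\leq\frac{16\alpha e_q}{\kappa},\label{eq:massbound}\\
cq\leq\Emin(q,m)+\sqrt{\Emin(q,m)^2-e_\infty^2}\leq\Big(1+\frac{\alpha}{\sqrt\beta}\Big)e_q.\label{eq:speedbound}
\end{gather}
\end{lemma}

\begin{proof}
To prove \eqref{eq:massbound} we may assume $c^2<2\kappa$. Set $K=\alpha/\sigma$ and $\gamma=\beta-\alpha K=\beta(2\kappa-c^2)/(2\sigma)>0$.

We first show that $z:=\eta-Kv^2\geq0$. From \eqref{eq:eta} and $\sigma\eta-\eta^2\leq\sigma\rho^2\eta$ we get $\eta''\leq2\sigma\rho^2z$. From \eqref{eq:v}, $\mu\geq0$ and $\beta>\alpha K$ we get $(v^2)''\geq2vv''\geq-2\alpha v^2z$. Hence
\[
z''\leq2(\sigma\rho^2+\alpha Kv^2)z.
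\]
So $z$ has no negative minimum. As $z\to0$ at infinity, $z\geq0$.

Equation \eqref{eq:v} now gives $v''\leq(\mu+\gamma v^2)v$. For $x\geq0$, multiply by $v'\leq0$ and integrate over $[x,\infty)$ to obtain $(v')^2\leq\mu v^2+\gamma v^4/2$. Therefore
\[
\Big(\frac{v'}{v}\Big)'=\frac{v''}{v}-\frac{(v')^2}{v^2}\geq\Big(\beta-\frac\gamma2\Big)v^2-\alpha\eta\qquad\text{on }[0,\infty).
\]
We integrate over $[0,R]$, use $v'(0)=0\geq v'(R)$, and let $R\to\infty$. By evenness and \eqref{eq:int},
\[
\Big(\beta-\frac\gamma2\Big)m\leq\alpha\int\eta\leq K(a+b)+\alpha Km=K(a+b)+(\beta-\gamma)m.
\]
Thus $\gamma m\leq2K(a+b)$, that is, $(2\kappa-c^2)\beta m\leq4\alpha(a+b)$. Now \eqref{eq:apriori} gives \eqref{eq:massbound}.

For \eqref{eq:speedbound}, let $P=\frac12(a+\|v'\|_2^2)$ and $V=\int W$, so that $P+V=\Emin(q,m)$. The pair $(u(t\,\cdot),v(t\,\cdot))$ belongs to $\boX_{q,m/t}$ and has energy $tP+V/t\geq e_\infty$. Minimizing over $t>0$ gives $4PV\geq e_\infty^2$, and so $(P-V)^2\leq\Emin(q,m)^2-e_\infty^2$. By \eqref{eq:phase}, $cq\leq2P=(P+V)+(P-V)$, which is the first inequality. The second follows from \eqref{eq:apriori}.
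\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
We begin with \ref{it:example}. In Theorem~\ref{thm:scalar} we have $\phi=\pi/3$, so
\[
\Emin(q,m)\leq e_q=\frac{\sqrt6}{4}<0.613<q.
\]
Since $\kappa=0.99$ and $\sqrt8/3>0.94$, both \eqref{H1} and \eqref{H2} hold. If the infimum were attained, \eqref{eq:speedbound} would give $c<1.1$. The left--hand side of \eqref{eq:massbound} would then exceed $(1.98-1.21)\cdot50=38.5$, while its right--hand side is less than $10$.

For \ref{it:largebeta}, suppose that the infimum is attained along a sequence $\beta\to\infty$. Then $\kappa\to1$, and $\limsup c\leq e_q/q<\sqrt2$ by \eqref{eq:speedbound}. This contradicts \eqref{eq:massbound}.

For \ref{it:largem}, let $c_*=\sqrt{2\kappa}$. We claim that $e_\infty<c_*q$. Fix a nonzero $\chi\in C_c^\infty(\R)$ with $0\leq\chi\leq1$. For small $\varepsilon>0$, define a test pair $(\rho e^{i\theta},v)$ by
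\[
\eta=\varepsilon\chi(x/t)^2,\qquad v=\sqrt{\alpha\varepsilon/\beta}\,\chi(x/t),\qquad\theta'=\frac{c_*\eta}{2\rho^2},
\]
where $t$ is chosen so that $A(\rho)=4q/c_*$. Then $t$ is of order $\varepsilon^{-2}$, the momentum is $q$, and $W=\kappa\eta^2/4$. Moreover,
\[
\frac12\int\rho^2(\theta')^2=\frac\kappa4A(\rho)=\frac{c_*q}{2},\qquad\int\big((\rho')^2+(v')^2\big)=O(\varepsilon^3).
\]
Since $\|\eta\|_2^2=A(\rho)-\int\eta^3/\rho^2$, the energy of this pair is
\[
c_*q-\frac\kappa4\int\frac{\eta^3}{\rho^2}+O(\varepsilon^3).
\]
The integral is of order $\varepsilon$, and the claim follows.

Finally, suppose that the infimum is attained along a sequence $m\to\infty$. Then $\Emin(q,m)\to e_\infty$, so \eqref{eq:speedbound} gives $\limsup c\leq e_\infty/q<\sqrt{2\kappa}$. This again contradicts \eqref{eq:massbound}.
\end{proof}

\end{document}
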